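\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\z}{\zeta}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Semiclassical asymptotics from a scalar inequality]
{Semiclassical asymptotics of orthogonal polynomials from a scalar inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05, 39A22, 47B36}
\keywords{Jacobi matrices, bounded variation, Jost solutions, orthogonal polynomials}

\begin{abstract}
We give a short proof of the semiclassical asymptotic formulas for Jost solutions and orthonormal polynomials whose recurrence coefficients have bounded variation. A solution that vanishes at a distant site has ratios $y_m/y_{m+1}$ separated from the larger characteristic root, uniformly up to the real axis. This turns the second order equation into a scalar inequality $|W_{m+1}-W_m|\le C\delta_m|W_m|$ with summable $\delta_m$. The Jost solution, the asymptotics of the polynomials on and off the spectrum, and the spectral density all follow from it. No integral equation, summation by parts or diagonalization of transfer matrices is needed.
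\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jacobi operators and their polynomials}

Bounded sequences $a_n>0$ and $b_n\in\mathbb R$, $n\ge0$, determine a self-adjoint Jacobi operator $J$ in $\ell^2(\mathbb Z_+)$, with diagonal entries $b_n$ and off-diagonal entries $a_n$. We write $e_n$ for the standard basis, $R(z)$ for $(J-z)^{-1}$, $E(\lambda)$ for the spectral family, and $d\rho(\lambda)=d(E(\lambda)e_0,e_0)$.

Put $a_{-1}=1/2$. By a \emph{solution} we mean a sequence $y=\{y_n\}_{n\ge-1}$ such that
\begin{equation}\label{eq}
a_{n-1}y_{n-1}+b_ny_n+a_ny_{n+1}=zy_n,\qquad n\ge0.
\end{equation}
The solution with $P_{-1}=0$, $P_0=1$ consists of the orthonormal polynomials $P_n(z)$ of the measure $\rho$. For two solutions $x$, $y$, the Wronskian
\[
\{x,y\}=a_n(x_ny_{n+1}-x_{n+1}y_n)
\]
is the same for all $n\ge-1$. It vanishes exactly when $x$ and $y$ are linearly dependent.

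\subsection{Statement of the problem}

Throughout the paper we assume that
\begin{equation}\label{BV}
a_n\to\tfrac12,\quad b_n\to0,\quad \sum_{n=0}^\infty\delta_n<\infty,
\quad\text{where}\quad \delta_n=|a_{n+1}-a_n|+|b_{n+1}-b_n|,
\end{equation}
and we set $\eps_n=\sum_{m\ge n}\delta_m$. The spectral parameter ranges over
\[
\Pi_+=\{z:\Im z\ge0,\ z\ne\pm1\},
\]
and a real point $\lambda$ stands for $\lambda+i0$. Every statement passes to the closed lower half-plane by complex conjugation. Let $\z(z)=z-\sqrt{z^2-1}$, with the branch for which $|\z|\le1$, and let
\begin{equation}\label{q}
\z_n=\z\Big(\frac{z-b_n}{2a_n}\Big),\qquad q_0=1,\qquad q_n=\z_0\z_1\cdots\z_{n-1}.
\end{equation}

The central theorem of Yafaev's paper \cite{Y} provides a solution $f$, the Jost solution, such that
\[
f_n(z)=q_n(z)\big(1+O(\eps_n)\big)
\]
locally uniformly in $\Pi_+$. It is analytic for $\Im z>0$ and continuous in $\Pi_+$. The Wronskian $\Omega=\{P,f\}$ then gives the coefficients in the asymptotics of $P_n(z)$, both off and on $[-1,1]$, and also the density of $\rho$.

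We reprove these results with the same hypotheses, remainders and uniformity. Theorem~\ref{Jost} below is Theorem~3.1 of \cite{Y}. Theorems~\ref{unif}, \ref{off}, \ref{on} and \ref{weight} correspond to Theorems~4.2, 4.4, 4.7 and 5.6--5.8 there. The contribution of this note is the proof. The only tools taken from outside are basic facts on self-adjoint operators, including the Stieltjes inversion formula.

\subsection{Scheme of the proof}

We work with one scalar quantity, the Wronskian of the Ansatz $q$ and a solution $y$:
\begin{equation}\label{W}
W_m(y)=a_m(q_my_{m+1}-q_{m+1}y_m),\qquad m\ge0.
\end{equation}

a. By the recurrence, $|W_{m+1}-W_m|\le C\delta_m|q_{m+1}y_{m+1}|$.

b. If $y$ vanishes at a distant site, then from there on $|q_{m+1}y_{m+1}|\le C|W_m|$. Indeed, $\z_m^{-1}$ lies in the upper half-plane and outside the unit disc. The ratio $y_m/y_{m+1}$ lies in the lower half-plane, and also in the unit disc when $|z|>1$. So these two numbers stay apart. This is the key step.

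c. Hence $W_m$ is a partial product of an absolutely convergent infinite product. For the solution with $y_n=0$ and $a_ny_{n+1}=1$, its limit is $f_n$.

d. By linearity, $W_m(P)=-\Omega+O(\eps_m)$. Off $[-1,1]$ this is a contracting first order recurrence for $q_mP_m$. On $(-1,1)$ its imaginary part is the sine asymptotics.

\subsection{Earlier work}

The asymptotics of $P_n$ under \eqref{BV} are due to M\'at\'e, Nevai and Totik \cite{MNT}, and the continuity and positivity of the weight to M\'at\'e and Nevai \cite{MN}. The paper \cite{MNT} is the closest to ours in method. The combination $P_{m+1}-\z_mP_m$, the identity behind step~a, and the passage to imaginary parts in step~d all go back to it. It treats the interval and the complex domain separately, the latter by means of ratio asymptotics.

The difficult point is uniformity as $z$ approaches the interval. The proofs of it known to us are of three kinds.

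1. Van Assche and Geronimo \cite{VAG} estimate a discrete Green function by Picard iteration, and then iterate a second time to bound the polynomials. See also \cite[Theorem~1]{AG}.

2. Yafaev \cite{Y} bounds the kernel of a Volterra equation by summation by parts and solves the equation by a series. A second Volterra equation gives the uniform bound on $P_n$, and a growing solution gives the asymptotics off $[-1,1]$. This scheme is developed further in \cite{Y2}.

3. One may diagonalize the transfer matrices and apply to the resulting system a discrete Levinson theorem \cite{BL}, made uniform in $z$. See \cite{NS}, and \cite{ST} for real $z$.

These methods control the interaction of the two characteristic roots, and they apply in settings that we do not consider. Here step~b replaces that analysis by two elementary inequalities.

Both inequalities are classical. One is the positivity underlying Weyl's theory \cite[Chapter~1]{A}. Froese, Hasler and Spitzer \cite{FHS} combined this positivity with hyperbolic geometry to prove absolute continuity of spectra. The other is the induction used in the \'Sleszy\'nski--Pringsheim test for continued fractions. It is also a known device to freeze the coefficients from some site on \cite{AG}, and to obtain $f_n$ as the Jost function of the matrix with its first rows and columns removed \cite{DS}. We have not found in the literature the use of the two inequalities to obtain the Jost asymptotics uniformly up to the real axis.

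\section{The scalar inequality}

\subsection{Preliminaries}

The function $\z=\z(z)$ is continuous for $\Im z\ge0$ and analytic for $\Im z>0$. Its derivative $-\z/\sqrt{z^2-1}$ is bounded on compact subsets of $\Pi_+$. We have
\[
\z^{-1}+\z=2z,\qquad \z^{-1}-\z=2\sqrt{z^2-1},\qquad 0<|\z|\le1,\qquad \Im\z\le0 .
\]
Moreover, $|\z|<1$ if $z\notin[-1,1]$, and $\Im\z<0$ if $\Im z>0$ or $z\in(-1,1)$. For $\theta\in[0,\pi]$ we have $\z(\cos\theta)=e^{-i\theta}$. In particular, the functions $q_n$ are continuous in $\Pi_+$ and analytic for $\Im z>0$, and $0<|q_n|\le1$.

Fix a compact set $K\subset\Pi_+$. All estimates below are uniform in $z\in K$. The positive constants $C$, $c$ and the sufficiently large integer $N$ depend only on $K$ and $J$.

Put $s_m=a_m\z_m^{-1}$, so that $s_m=z-b_m-a_m\z_m$. If $(a,b)$ lies in a small disc around $(1/2,0)$ and $z\in K$, then $(z-b)/(2a)$ stays in a compact subset of $\Pi_+$. Therefore $\z((z-b)/(2a))$ and $a/\z((z-b)/(2a))$ are Lipschitz functions of $(a,b)$ in this disc, uniformly in $z$. Since $|a_m-1/2|+|b_m|\le\eps_m$, we get
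\begin{equation}\label{Lip}
|s_{m+1}-s_m|\le C\delta_m,\qquad |\z_m-\z|\le C\eps_m,\qquad m\ge N.
\end{equation}

\subsection{Wronskian with the Ansatz}

\begin{lemma}\label{ident}
For every solution $y$ and every $m\ge0$, the quantities \eqref{W} satisfy
\begin{align}
W_m(y)&=q_{m+1}(s_my_{m+1}-a_my_m),\label{W1}\\
W_{m+1}(y)-W_m(y)&=(s_{m+1}-s_m)\,q_{m+1}y_{m+1}.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{W1} holds because $a_mq_m=s_mq_{m+1}$. By \eqref{eq},
\begin{align*}
W_{m+1}(y)&=q_{m+1}(a_{m+1}y_{m+2}-a_{m+1}\z_{m+1}y_{m+1})\\
&=q_{m+1}(s_{m+1}y_{m+1}-a_my_m).
\end{align*}
Subtracting \eqref{W1} gives \eqref{W2}.
\end{proof}

\subsection{A lower bound}

Let $y^{(n)}$ be the solution with $y^{(n)}_n=0$ and $y^{(n)}_{n+1}=a_n^{-1}$.

\begin{lemma}\label{key}
For $m\ge n\ge N$ and $z\in K$,
\begin{equation}\label{low}
|q_{m+1}y^{(n)}_{m+1}|\le C\,|W_m(y^{(n)})|.
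\end{equation}
\end{lemma}

\begin{proof}
Write $y=y^{(n)}$. By \eqref{W1}, we must show that $|s_my_{m+1}-a_my_m|\ge c|y_{m+1}|$. Since $\pm1\notin K$, there is $r>1$ such that $K$ has no real points with $1\le|z|\le r$.

Suppose that $|z|\le r$. On this compact part of $K$, the functions $\Im s_m$ converge uniformly to $\Im(2\z)^{-1}>0$. So $\Im s_m\ge c$ for $m\ge N$. Multiply \eqref{eq} at the site $k$ by $\ov{y_k}$, take imaginary parts, and sum over $n<k\le m$. As $y_n=0$, this gives
\[
a_m\Im(y_{m+1}\ov{y_m})=\Im z\sum_{n<k\le m}|y_k|^2\ge0 .
\]
Hence
\[
|s_my_{m+1}-a_my_m|\,|y_{m+1}|\ge\Im\big((s_my_{m+1}-a_my_m)\ov{y_{m+1}}\big)\ge(\Im s_m)|y_{m+1}|^2,
\]
as required.

Suppose that $|z|\ge r$. On this part of $K$, the functions $|s_m|-a_m$ converge uniformly to $(|\z|^{-1}-1)/2>0$. So $|s_m|-a_m\ge c$, and also $a_{m-1}+a_m+|b_m|\le r$, for $m\ge N$. We claim that $|y_{m+1}|\ge|y_m|$ for $m\ge n$. This is clear for $m=n$. If $m>n$ and $|y_m|\ge|y_{m-1}|$, then \eqref{eq} yields
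\[
a_m|y_{m+1}|\ge(|z|-|b_m|-a_{m-1})|y_m|\ge a_m|y_m|,
\]
which proves the claim. Thus $|s_my_{m+1}-a_my_m|\ge(|s_m|-a_m)|y_{m+1}|\ge c|y_{m+1}|$.
\end{proof}

Combining \eqref{Lip}, \eqref{W2} and \eqref{low}, we obtain the inequality on which the paper rests:
\begin{equation}\label{main}
|W_{m+1}(y^{(n)})-W_m(y^{(n)})|\le C\delta_m|W_m(y^{(n)})|,\qquad m\ge n\ge N.
\end{equation}

\section{Jost solutions}

\subsection{Construction}

Let $f^{(m)}$ be the solution that equals $q_m$ and $q_{m+1}$ at the sites $m$ and $m+1$. Then $W_m(y)=\{f^{(m)},y\}$ for every solution $y$. For $y=y^{(n)}$, we compute this Wronskian at the site $n$ and find that
\begin{equation}\label{dual}
W_m(y^{(n)})=f^{(m)}_n .
\end{equation}

\begin{theorem}\label{Jost}
Assume \eqref{BV}. For each $z\in\Pi_+$, exactly one solution $f(z)$ satisfies $f_n/q_n\to1$. The functions $f_n(z)$, $n\ge-1$, are continuous in $\Pi_+$ and analytic for $\Im z>0$. Uniformly on compact subsets of $\Pi_+$,
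\begin{equation}\label{fas}
f_n(z)=q_n(z)\big(1+O(\eps_n)\big),\qquad n\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $m\ge n\ge N$. Since $f^{(n)}_n=q_n$, relations \eqref{main} and \eqref{dual} give
\begin{equation}\label{prod}
|f^{(m)}_n|\le|q_n|\prod_{k=n}^{m-1}(1+C\delta_k)\le e^{C\eps_0}|q_n|.
\end{equation}
Using \eqref{main} once more, we get $|f^{(m+1)}_n-f^{(m)}_n|\le C\delta_m|q_n|$. Hence $f_n=\lim_{m\to\infty}f^{(m)}_n$ exists uniformly on $K$, and $|f_n-q_n|\le C\eps_n|q_n|$.

By \eqref{eq}, uniform convergence at the sites $N$ and $N+1$ implies uniform convergence at each site $n\ge-1$, and the limit is a solution. Each $f^{(m)}_n$ is a linear combination of $q_m$ and $q_{m+1}$ with coefficients polynomial in $z$. As $K$ is arbitrary, $f_n$ is continuous in $\Pi_+$ and analytic for $\Im z>0$.

If $\tilde f$ is another solution with $\tilde f_n/q_n\to1$, then $\{f,\tilde f\}=a_nq_nq_{n+1}\,o(1)\to0$. So $\tilde f$ is a multiple of $f$, and the factor must be $1$.
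\end{proof}

It follows that the function
\[
\Omega(z)=\{P(z),f(z)\}=-\tfrac12f_{-1}(z)
\]
is also continuous in $\Pi_+$ and analytic for $\Im z>0$.

\begin{remark}
The first case of Lemma~\ref{key} gives an explicit error bound. If $n\ge0$ and $\Im s_m>0$ for all $m\ge n$, then \eqref{main} holds for these $m$ with $|s_{m+1}-s_m|/\Im s_m$ in place of $C\delta_m$. Therefore
\[
\Big|\frac{f_n}{q_n}-1\Big|\le\exp\Big(\sum_{m=n}^\infty\frac{|s_{m+1}-s_m|}{\Im s_m}\Big)-1 .
\]
When $\Im z>0$, this applies to every $n\ge0$.
\end{remark}

\subsection{Boundary values}

For $\lambda=\cos\theta\in(-1,1)$, $\theta\in(0,\pi)$, write $\z_m=|\z_m|e^{-i\theta_m}$ with $\theta_m\in[0,\pi]$. Thus $\theta_m=\arccos\frac{\lambda-b_m}{2a_m}$ if the fraction lies in $[-1,1]$, while $\theta_m=0$ if it exceeds $1$ and $\theta_m=\pi$ if it is below $-1$. Set
\[
\varphi_n(\lambda)=\sum_{m=0}^{n-1}\theta_m(\lambda),\qquad k(\lambda)=\prod_{m=0}^\infty|\z_m(\lambda)|.
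\]
On a compact subinterval of $(-1,1)$ we have $|\z_m|=1$ for $m\ge N$. So $k$ is continuous and positive, and
\begin{equation}\label{qcut}
q_n(\lambda)=k(\lambda)e^{-i\varphi_n(\lambda)},\qquad n\ge N.
\end{equation}

\begin{lemma}\label{flux}
For $\lambda\in(-1,1)$,
\begin{equation}\label{fl}
\Im\big(f_0(\lambda)\ov{\Omega(\lambda)}\big)=\tfrac12k(\lambda)^2\sqrt{1-\lambda^2}.
\end{equation}
In particular, $\Omega(\lambda)\neq0$.
\end{lemma}

\begin{proof}
Since $\lambda$ is real, $\ov f$ is a solution. So $a_n\Im(f_n\ov{f_{n+1}})=(2i)^{-1}\{f,\ov f\}$ does not depend on $n$. At $n=-1$ it is the left side of \eqref{fl}. By \eqref{fas} and \eqref{qcut}, it tends to $\frac12k^2\sin\theta$ as $n\to\infty$.
\end{proof}

We may therefore define an amplitude $\varkappa(\lambda)>0$ and a real phase $\eta(\lambda)$, modulo $2\pi$, by
\begin{equation}\label{amp}
-2\,\Omega(\lambda)/k(\lambda)=\varkappa(\lambda)e^{i\eta(\lambda)}.
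\end{equation}

\section{Orthogonal polynomials}

\subsection{Estimates up to the real axis}

\begin{theorem}\label{unif}
Assume \eqref{BV}. Uniformly on compact subsets of $\Pi_+$,
\begin{gather}
|q_nP_n|\le C,\qquad n\ge0,\label{bound}\\
a_nq_n(P_{n+1}-\z_nP_n)=-\Omega+O(\eps_n),\qquad n\to\infty.\label{master}
\end{gather}
\end{theorem}

\begin{proof}
By \eqref{low}, \eqref{dual} and \eqref{prod}, the sequences $q_ny^{(N)}_n$ and $q_ny^{(N+1)}_n$, $n\ge N+2$, are bounded uniformly on $K$. Comparing values at the sites $N$ and $N+1$, we see that
\[
P=a_NP_{N+1}\,y^{(N)}-a_NP_N\,y^{(N+1)}.
\]
Since $P_0,\dots,P_{N+1}$ are bounded on $K$, this proves \eqref{bound}.

Now \eqref{Lip} and \eqref{W2} give $|W_{m+1}(P)-W_m(P)|\le C\delta_m$ for $m\ge N$. Also, $W_m(P)=\{f^{(m)},P\}\to\{f,P\}=-\Omega$. Summing over $m\ge n$, we get $W_n(P)=-\Omega+O(\eps_n)$, which is \eqref{master}.
\end{proof}

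\subsection{Asymptotics off the interval}

\begin{theorem}\label{off}
Assume \eqref{BV}. Uniformly on compact subsets of $\Pi_+\setminus[-1,1]$,
\begin{equation}\label{offas}
\lim_{n\to\infty}q_n(z)P_n(z)=-\frac{\Omega(z)}{\sqrt{z^2-1}} .
\end{equation}
If $\Omega(z)=0$, then $f_0(z)\ne0$ and $q_n(z)^{-1}P_n(z)\to1/f_0(z)$.
\end{theorem}

\begin{proof}
Put $x_n=q_nP_n$ and $x=-\Omega/\sqrt{z^2-1}$, so that $(1-\z^2)x=-2\z\Omega$. Multiplied by $\z_n/a_n$, the left side of \eqref{master} becomes $x_{n+1}-\z_n^2x_n$. By \eqref{Lip} and \eqref{bound}, it follows that
\[
x_{n+1}-x=\z^2(x_n-x)+O(\eps_n).
\]
The number $L=\limsup_{n}\sup_K|x_n-x|$ is finite by \eqref{bound}, and it satisfies $L\le L\max_K|\z|^2$. The maximum is less than $1$ when $K$ does not meet $[-1,1]$. Hence $L=0$.

If $\Omega(z)=0$, then $f_{-1}=0$, so $f=f_0P$. The last assertion follows from \eqref{fas}.
\end{proof}

The same proofs apply to any solution $g$ at a fixed $z\in\Pi_+\setminus[-1,1]$, and give $q_ng_n\to\{f,g\}/\sqrt{z^2-1}$. For $\{f,g\}=1$ this is the asymptotics of the growing solution in \cite[Theorem~4.3]{Y}. For such $g$ we have $\{P,g\}=1/f_0$ when $\Omega=0$, which is how the second limit is written in \cite{Y}.

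\subsection{Asymptotics on the interval}

\begin{theorem}\label{on}
Assume \eqref{BV}. Uniformly on compact subintervals of $(-1,1)$,
\begin{equation}\label{onas}
P_n(\lambda)=\frac{\varkappa(\lambda)}{\sqrt{1-\lambda^2}}\,\sin\big(\varphi_n(\lambda)+\eta(\lambda)\big)+O(\eps_n),\qquad n\to\infty.
\end{equation}
\end{theorem}

\begin{proof}
Divide \eqref{master} by $q_n/2$, use \eqref{qcut} and \eqref{amp}, and take imaginary parts. Since $P_n(\lambda)$ and $P_{n+1}(\lambda)$ are real, we get
\[
2a_n(\sin\theta_n)P_n=\varkappa\sin(\varphi_n+\eta)+O(\eps_n).
\]
Here $2a_n\sin\theta_n=\sqrt{1-\lambda^2}+O(\eps_n)$ by \eqref{Lip}, and $P_n=O(1)$ by \eqref{bound} and \eqref{qcut}.
\end{proof}

\section{Spectral consequences}

This section follows the usual route from the Jost solution to the spectral measure, as in \cite[Section~5]{Y}.

\subsection{Resolvent}

\begin{theorem}\label{res}
Assume \eqref{BV}. A point $z\in\Pi_+\setminus[-1,1]$ is an eigenvalue of $J$ if and only if $\Omega(z)=0$. For $\Im z>0$,
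\begin{equation}\label{R}
(R(z)e_n,e_m)=(R(z)e_m,e_n)=\frac{P_n(z)f_m(z)}{\Omega(z)},\qquad 0\le n\le m .
\end{equation}
These functions extend continuously to $\{\Im z>0\}\cup(-1,1)$. On compact subsets of this set they are bounded by $C|q_m/q_n|\le C$.
\end{theorem}

\begin{proof}
Let $z\in\Pi_+\setminus[-1,1]$. Since $q_{n+1}/q_n\to\z$ and $|\z|<1$, the sequences $q_n$ and $f_n$ decay exponentially. The point $z$ is an eigenvalue exactly when $P\in\ell^2$. By Theorem~\ref{off}, this holds exactly when $\Omega(z)=0$. In particular, $\Omega(z)\ne0$ for $\Im z>0$, because $J$ is self-adjoint.

Fix $n$ and let $h_m=P_{\min(n,m)}f_{\max(n,m)}$, so that $h\in\ell^2$. By \eqref{eq}, the vector $(J-z)h$ vanishes at every site $m\ne n$. At the site $n$ it equals $a_n(P_nf_{n+1}-P_{n+1}f_n)=\Omega$. This proves \eqref{R}. The remaining claims follow from Theorem~\ref{Jost}, Lemma~\ref{flux} and \eqref{bound}.
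\end{proof}

\subsection{The weight}

The function $(R(z)e_0,e_0)=f_0(z)/\Omega(z)$ is continuous up to $(-1,1)$. By Stieltjes inversion, $\rho$ is absolutely continuous there, with density $\pi^{-1}\Im(f_0/\Omega)$. This density is computed in \eqref{fl}. Since $e_n=P_n(J)e_0$, we also have $d(E(\lambda)e_n,e_m)=P_nP_m\,d\rho$. Together with \eqref{amp} and \eqref{onas}, this proves our last statement.

\begin{theorem}\label{weight}
Assume \eqref{BV}. The spectrum of $J$ in $(-1,1)$ is purely absolutely continuous. On this interval $d(E(\lambda)e_n,e_m)=P_n(\lambda)P_m(\lambda)w(\lambda)\,d\lambda$, where the weight
\[
w(\lambda)=\frac{k(\lambda)^2\sqrt{1-\lambda^2}}{2\pi|\Omega(\lambda)|^2}
=\frac{2\sqrt{1-\lambda^2}}{\pi\varkappa(\lambda)^2}
\]
is continuous and strictly positive. Uniformly on compact subintervals of $(-1,1)$,
\[
P_n(\lambda)=\Big(\frac{2}{\pi w(\lambda)\sqrt{1-\lambda^2}}\Big)^{1/2}\sin\big(\varphi_n(\lambda)+\eta(\lambda)\big)+O(\eps_n).
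\]
\end{theorem}

\end{document}
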